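# A Weak On-Site Potential Creates Exponentially Many Minima in Typical Systems with Disordered Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the typical number of critical points of the spherical two-spin model with an even on-site potential of small, fixed strength $\kappa$. The quenched complexity exists and equals the annealed complexity at every index fraction, and also for local minima. The complexity of minima is strictly positive and of order $\kappa^6$. An arbitrarily weak anharmonicity therefore replaces the two minima of the bilinear model by exponentially many, with probability tending to one.

## Introduction

Soft-spin glasses and oscillator networks combine random bilinear couplings with a local nonlinearity. The ruggedness of their energy landscapes is measured by the complexity, the exponential growth rate of the number $\mathcal N$ of critical points. The *annealed* complexity is the limit of $N^{-1}\log\mathbb E\mathcal N$, and can be dominated by rare samples. A typical sample is described by the *quenched* complexity, the limit in probability of $N^{-1}\log\mathcal N$.

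Random matrix methods give the annealed complexity of isotropic fields and spherical spin glasses [2,3], and of several non-invariant models [4]. Recently, Chen, Lu and Sen [5] proved an annealed variational formula for $p$-spin models on $\mathbb R^N$ with a confining on-site potential. Typical counts have been obtained by the second moment method for rotationally invariant pure $p$-spin models with $p\ge3$ [6]. For soft spins with bilinear coupling they have been studied by replica methods [7].

Gershenzon, Lacroix-A-Chez-Toine, Raz, Subag and Zeitouni [1] considered

$$H(\sigma)=-\frac1{\sqrt2}\,\sigma\cdot W\sigma+\kappa\sum_{i=1}^Nu(\sigma_i),\qquad|\sigma|^2=N,\tag{1}$$

where $W$ is a GOE matrix, $\mathbb EW_{ij}^2=(1+\delta_{ij})/N$. They found the annealed complexity to be $\kappa^2\max(0,\Theta)+O(\kappa^3)$, where

$$\Theta=\frac14\int\big(u''(x)^2-u'(x)^2\big)\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx .$$

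At this order the complexity of minima vanishes, and they concluded that the potential multiplies only the saddles. They left the quenched complexity open.

Is a typical sample rugged, and does it have many metastable states? We answer both questions positively. Throughout, $u$ is smooth, even and non-constant, with bounded derivatives of every order $\ge1$. These assumptions imply $\Theta>0$. A quadratic term may be added to $u$, since it is constant on the sphere.

## Main Results

Put $v=\kappa u'/\sqrt2$. For a probability measure $\mu$ with $\langle x^2\rangle_\mu\le1$, let $\rho_\mu$ be the free convolution of the standard semicircle law with the law of $v'(x)$. Define

$$m=\langle xv\rangle,\quad n=\langle v^2\rangle-m^2,\quad D(\mu,\lambda)=\int\log|\lambda+y|\,\rho_\mu(dy),\quad a(\mu,\lambda)=\rho_\mu((-\infty,-\lambda)).$$

Let $\mathrm{Ent}$ denote differential entropy minus that of the standard Gaussian, and set

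$$S(\mu,\lambda)=\mathrm{Ent}(\mu)+\frac12-\frac{(\lambda+m)^2}4-\frac n2+D(\mu,\lambda),\qquad\Sigma_a=\sup_{a(\mu,\lambda)=a}S(\mu,\lambda).\tag2$$

Let $\mathcal N(I)$ count the critical points whose index divided by $N$ lies in $I$. Let $\mathcal N_{\min}$ and $\mathcal N_{\max}$ count the local minima and maxima.

**Theorem 1.** *There is $\kappa_0(u)>0$ such that, for every fixed $0<|\kappa|\le\kappa_0$ and every interval $I\subset[0,1]$ of positive length,*

$$\frac1N\log\mathcal N(I)\to\sup_{a\in I}\Sigma_a,\qquad\frac1N\log\mathcal N_{\min}\to\Sigma_0,\qquad\frac1N\log\mathcal N_{\max}\to\Sigma_1\tag3$$

*in probability. The same limits hold with the counts replaced by their means. Define $\theta\in[0,\pi]$ by $\pi a=\theta-\sin\theta\cos\theta$. Then, uniformly in $a\in[0,1]$,*

$$\Sigma_a=\big(1+O(\kappa)\big)\Big[\kappa^2\Theta\sin^2\theta+\tfrac13\kappa^6\Theta^3\Big].\tag4$$

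The equality of quenched and annealed complexities is exact at fixed $\kappa$. The first term in (4) is the annealed result of [1], whose parameter is $\eta(a)=-2\cos\theta$. The second term changes the conclusion of [1] about extrema. The typical complexities are

$$\Sigma_{\rm tot}=\kappa^2\Theta+O(\kappa^3),\qquad\Sigma_{\min}=\tfrac13\kappa^6\Theta^3+O(\kappa^7)>0 .$$

For example, $u=\cos x$ has $\Theta=1/(4e^2)$ and $\Sigma_{\min}\sim\kappa^6/(192e^6)$. The relation $\Sigma_{\min}\sim\Sigma_{\rm tot}^3/3$ does not depend on $u$. It parallels the cubic onset of the annealed complexity of minima at trivialization transitions [4,8].

## Derivation Outline

The upper bound is a Kac–Rice estimate of the kind used in [1,4,5]. For the lower bound we plant a critical point, in the spirit of [9]. The likelihood ratio of the planted model is a sum over critical points weighted by inverse Hessian determinants. These weights cancel the determinants in the Kac–Rice formula, so after truncation we can compute the limit of the second moment, including its constant.

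This limit exceeds one, so Chebyshev's inequality does not suffice. We therefore compute the correlation between the weighted counts of two correlated samples. Its analyticity at correlation one forces the weighted count to be bounded below with probability close to one. This step plays the role of small subgraph conditioning [10].

The outcome is a criterion for typicality that is valid at any $\kappa\neq0$. We verify it at small $\kappa$. For minima, this requires the two-point complexity to sixth order, uniformly in the overlap.

## Discussion

For even potentials, the complexity found in [1] is a property of typical samples, and it includes exponentially many metastable states. Theorem 1 does not cover external fields or potentials with unbounded derivatives. At larger $\kappa$, Theorem 3 below reduces the quenched lower bound to deterministic inequalities, which we have not verified in that regime.

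# Supplemental Information

## Part I. Setup

Write $f_\lambda(x)=\lambda x+v(x)$, and apply scalar functions to vectors coordinatewise. A point $\sigma$ is critical exactly when $W\sigma=h:=f_\lambda(\sigma)$ for some $\lambda$. Its Hessian is $\sqrt2M$, where $M$ is the compression of $\lambda+\operatorname{diag}v'(\sigma)-W$ to $\sigma^\perp$.

The compression of $W$ is independent of $W\sigma$, whose density at $h$ is

$$p_\sigma(h)=\frac{e^{-|h|^2/2+(\sigma\cdot h)^2/4N}}{\sqrt2\,(2\pi)^{N/2}}=\frac{e^{-N[(\lambda+m)^2/4+n/2]}}{\sqrt2\,(2\pi)^{N/2}}.\tag{S1}$$

Here $m,n$ are evaluated at the empirical measure $\mu_\sigma$ of the coordinates. By Sard's theorem, all critical points are almost surely nondegenerate. For Borel $F\ge0$, the Kac–Rice formula reads

$$\mathbb E\sum_{\rm crit}F(\sigma,\lambda,W)=\int d\sigma\,d\lambda\;p_\sigma(h)\,\mathbb E\big[\sqrt N|\det M|\,F\,\big|\,W\sigma=h\big].\tag{S2}$$

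We treat one and two replicas, $k=1,2$, together. For $k=2$ and overlap $q=\cos2\chi$ with $0<\chi<\pi/2$, write $x,x'=y_+\cos\chi\pm y_-\sin\chi$. For odd $F$ and even $G$ put

$$F_+=\frac{F(x)+F(x')}{2\cos\chi},\qquad F_-=\frac{F(x)-F(x')}{2\sin\chi},\qquad\overline G=\frac{G(x)+G(x')}2 .$$

For $k=1$ there is one mode, with $y_j=x$, $F_j=F$ and $\overline G=G$. In both cases $\partial_{y_j}F_j=\overline{F'}$.

Let $\mathcal P_k$ be the set of laws $\nu$ of $y\in\mathbb R^k$ that are even in each coordinate and satisfy $\langle y_j^2\rangle\le1$. Let $\mu$ be the law of $x$, and put $m_j=\langle y_jv_j\rangle$ and $n_j=\langle v_j^2\rangle-m_j^2$. Define

$$S_k(\nu,\lambda)=\mathrm{Ent}(\nu)+\sum_j\Big[\frac12-\frac{(\lambda+m_j)^2}4-\frac{n_j}2+D(\mu,\lambda)\Big].\tag{S3}$$

Thus $S_1=S$. Call a coupling of $(\mu,\mu)$ *symmetric* if it is invariant under exchange and under a global sign change. If $\mu$ has unit variance, a symmetric coupling with $q=\langle xx'\rangle\in(-1,1)$ defines an element of $\mathcal P_2$.

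## Part II. Main Results

**Proposition 2.** *For every $\kappa$ and every closed $I\subset[0,1]$,*
$$\limsup_N N^{-1}\log\mathbb E\mathcal N(I)\le\sup_{a\in I}\Sigma_a .$$

**Theorem 3.** *Fix any $\kappa\ne0$. Let $\mu$ have unit variance and density proportional to $e^{-\beta x^2/2+\psi(x)}$, where $\beta>0$ and $\psi$ is smooth, even and $O(1+|x|)$. Let $\lambda_*\in\mathbb R$, and assume:*

- *(C1) $S:=S(\mu,\lambda_*)>0$;*
- *(C2) $|\lambda_*+m|<2-n$;*
- *(C3) $S_2(\nu,\lambda_*)<2S$ for every symmetric coupling $\nu\ne\mu\otimes\mu$ with $|q|<1$.*

*Then, for every $\varepsilon>0$ and with probability tending to one, at least $e^{N(S-\varepsilon)}$ critical points have index fraction within $\varepsilon$ of $a(\mu,\lambda_*)$. If $\lambda_*=\ell+\langle(\ell+v')^{-1}\rangle$ for some $\ell>\sup|v'|$, the same bound holds for local minima.*

**Proposition 4.** *There is $\kappa_0>0$ such that the following holds for $0<|\kappa|\le\kappa_0$. For every $a\in[0,\frac12]$, the supremum in (2) is attained at a pair satisfying the hypotheses of Theorem 3, including the one for minima when $a=0$. On $[0,\frac12]$, $\Sigma_a$ is continuous and satisfies (4).*

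*Proof of Theorem 1.* The map $(W,\kappa)\mapsto(-W,-\kappa)$ sends $H$ to $-H$, and $\Sigma_a(\kappa)=\Sigma_{1-a}(-\kappa)$. It therefore suffices to treat $a\le\frac12$. Proposition 2 and Markov's inequality give the upper bounds. Theorem 3 and Proposition 4 give the lower bounds in probability, and hence also for the means. ∎

## Part III. Results Derivation

### 1. Evaluation of the Mean Number of Critical Points

#### 1.1 Preliminaries

We use Biane's description of the free convolution [11]. For real $\ell$, let

$$b=\inf\{b'>0:\langle|\ell+ib'+v'|^{-2}\rangle\le1\}\le1,\qquad\omega=\ell+ib,\qquad g=\langle(\omega+v')^{-1}\rangle=\hat g-ib .$$

Then $\ell\mapsto\lambda=\omega+g$ is an increasing homeomorphism of $\mathbb R$, and $g=\int(\lambda+i0+y)^{-1}\rho_\mu(dy)$. In particular, the density of $\rho_\mu$ is at most $1/\pi$. Integration in $\lambda$ gives

$$D+i\pi a=\tfrac12g^2+\langle\log(\omega+v')\rangle .\tag{S4}$$

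With $\vartheta=\arg(\omega+v')$, the imaginary part is $\pi a=\langle\vartheta-\sin\vartheta\cos\vartheta\rangle$.

We will need the following consequence. For all real $\lambda,\alpha$, and $b$ associated with $\ell=\lambda-\alpha$,

$$\tfrac12(\alpha^2-b^2)+\langle\log|\lambda-\alpha+ib+v'|\rangle\ge D(\mu,\lambda).\tag{S5}$$

Indeed, let $\tilde\lambda$ be the image of $\ell$. By (S4), the left side equals $D(\tilde\lambda)+D'(\tilde\lambda)(\lambda-\tilde\lambda)+\frac12(\lambda-\tilde\lambda)^2$. The inequality follows because $D'(\lambda)-\lambda=-\ell(\lambda)$ is decreasing.

We also use the Wegner estimate of [12]. For any fixed symmetric matrix $A$, the mean number of eigenvalues of $A+W$ in an interval of length $\eta$ is at most $CN\eta$, with $C$ universal.

#### 1.2 Proof of Proposition 2

The bound $\mathbb E|\det M|\le(C+|\lambda|)^N$ and (S1) allow us to restrict $\lambda$ to a large compact set. By Pastur's theorem [13], interlacing and compactness, the mean spectral law of $M-\lambda$ approaches $\rho_{\mu_\sigma}$ uniformly in $\sigma$.

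For Lipschitz $F$, the variable $\operatorname{tr}F(M)$ is sub-Gaussian with variance proxy $O(1)$ [13]. Taking $F(y)=\log\max(|y|,\eta)$ and then $\eta\downarrow0$ gives, uniformly,

$$\mathbb E|\det M|\le e^{ND(\mu_\sigma,\lambda)+o(N)} .$$

The same concentration shows that the index fraction differs from $a(\mu_\sigma,\lambda)$ by more than $\varepsilon$ with probability at most $e^{-cN^2}$. By Cauchy–Schwarz, this event is negligible in (S2).

For uniform $\sigma$, the measure $\mu_\sigma$ satisfies a large deviation principle on the weakly compact set $\{\langle x^2\rangle\le1\}$, with rate $-\mathrm{Ent}$ [14]. The functions $m,n,D,a$ are continuous there. Varadhan's upper bound in (S2), followed by $\varepsilon\downarrow0$, proves the proposition. ∎

### 2. Evaluation of the Typical Number of Critical Points

This section proves Theorem 3. The numbers $m,n,D,S$ now refer to $(\mu,\lambda_*)$, and $\Lambda=\lambda_*+m$. Since $v$ is bounded and nonzero, it is not linear, so $n>0$.

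#### 2.1 A weighted count

Fix a smooth even density $\mu_0$ with compact support in $\{v''\ne0\}$. Draw $\sigma_1,\dots,\sigma_{25}$ from $\mu_0$ and the remaining coordinates from $\mu$, independently, and condition on $|\sigma|^2=N$. The first 25 coordinates serve only to smooth certain densities (Appendix A).

Let $T_N$ be the set where $\mu_\sigma$ is at bounded-Lipschitz distance less than $\varepsilon_N$ from $\mu$. Choose $\varepsilon_N\to0$ so slowly that $\varepsilon_N\ge N^{-1/4}$ and $T_N$ has probability tending to one. Draw $\lambda$ uniformly from $\lambda_*+(\sqrt{\varepsilon_N},2\sqrt{\varepsilon_N})$, and let $\Pi(\sigma,\lambda)$ be the joint density.

Give each critical point the weight

$$w=\frac{\Pi(\sigma,\lambda)}{p_\sigma(h)\sqrt N|\det M|}.$$

By (S2), $\mathbb E\sum wF$ is the mean of $F$ in the *planted model*, in which $(\sigma,\lambda)\sim\Pi$ and $W$ is conditioned on $W\sigma=h$. The form of $\mu$ and (S1) give

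$$\Pi(\sigma,\lambda)/p_\sigma(h)\le e^{N(D-S)+o(N)}\qquad(\sigma\in T_N).\tag{S6}$$

We may assume $\varepsilon<S$. Call a critical point *good* if

$$\sigma\in T_N,\qquad\|W\|\le N,\qquad\|M^{-1}\|\le N^2,\qquad|\det M|\ge e^{N(D-\varepsilon/3)} .$$

Good points have $w\le e^{-N(S-\varepsilon/2)}$ for large $N$.

The planted point is good with probability tending to one. The Wegner estimate gives the bound on $M^{-1}$. It also shows that replacing $\log|y|$ by $\log\max(|y|,\eta)$ increases the log-determinant by at most $CN\eta$ in mean. Convergence of the spectral law then gives the determinant bound. Thus

$$Z(W)=\sum_{\rm good}w\qquad\text{satisfies}\qquad\mathbb EZ\to1 .$$

Let $W^t$ be a GOE matrix with correlation $t$ to $W$. We will show, for every $t\in[0,1]$, that

$$\mathbb E[Z(W)Z(W^t)]\to\mathcal C(t):=\frac1{(1-s)\sqrt{(1+s)^2-t\Lambda^2}},\qquad s=t(1-n).\tag{S7}$$

By (C2), $|1-n|<1$ and $(1+s)/\sqrt t\ge2-n>|\Lambda|$ for $0<t\le1$. Hence $\mathcal C$ is analytic near $[0,1]$.

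#### 2.2 The two-point kernel

For $t<1$, the two-point Kac–Rice formula gives $\mathbb E\sum ww'F=\mathbb E_{\Pi\otimes\Pi}[K_tF]$ for $F=F(\sigma,\lambda,\sigma',\lambda')\ge0$. The sum runs over critical points of $W$ and of $W^t$. The kernel $K_t$ is the joint density of $(W\sigma,W^t\sigma')$ at $(h,h')$, divided by the product of the marginal densities.

Let $q=\sigma\cdot\sigma'/N$ and $r=\sqrt{1-q^2}$. The cross-covariance $t(qI+\sigma'\sigma^T/N)$ is diagonalized by the unit-variance coordinates

$$Y=\frac{\sigma'\cdot h}{\sqrt{N(1+q^2)}},\qquad U=\frac{((1+q^2)\sigma-2q\sigma')\cdot h}{r\sqrt{2N(1+q^2)}},$$

the components $h_l^\perp$ orthogonal to $\sigma,\sigma'$, and their primed counterparts. Therefore

$$K_t=\mathfrak m_t(Y,Y')\,\mathfrak m_{-tq^2}(U,U')\prod_{l=1}^{N-2}\mathfrak m_{tq}(h_l^\perp,h_l'^\perp),\qquad\mathfrak m_c(x,y)=\frac{e^{[2cxy-c^2(x^2+y^2)]/(2(1-c^2))}}{\sqrt{1-c^2}} .$$

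Write $K_t=\delta_t(Y-Y')\tilde K_t$, where $\delta_t$ is the centered Gaussian density of variance $2(1-t)$. For $|q|<1$, the factor $\tilde K_t$ extends continuously to $t=1$.

The functions $e_1=x$ and $e_2=(v-mx)/\sqrt n$ are orthonormal under $\mu$. Define the overlaps

$$q_{ij}=e_i(\sigma)\cdot e_j(\sigma')/N,\qquad\mathbf q=(q_{ij}),\qquad\xi=\sqrt N\,\mathbf q\in\mathbb R^4 .$$

Then

$$\sqrt{1+q^2}\,(Y-Y')=(\lambda-\lambda')\xi_{11}+\sqrt n\,(\xi_{21}-\xi_{12}).\tag{S8}$$

On $T_N^2$, for small $\mathbf q$, we have

$$\frac{U}{\sqrt N}=\frac\Lambda{\sqrt2}+o(1)+O(|\mathbf q|),\quad\frac{|h^\perp|^2}N=n+o(1)+O(|\mathbf q|),\quad\frac{h^\perp\cdot h'^\perp}N=nq_{22}+|\mathbf q|\big(o(1)+O(|\mathbf q|)\big).\tag{S9}$$

For fixed $t<1$ and bounded $\xi$, it follows that $K_t$ converges uniformly to

$$L_t(\xi)=\mathfrak m_t\big(\Lambda\xi_{11}+\sqrt n\xi_{21},\,\Lambda\xi_{11}+\sqrt n\xi_{12}\big)\,e^{[t^2(1-2n)-t\Lambda^2]\xi_{11}^2/2+tn\xi_{11}\xi_{22}} .$$

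Averaging over standard Gaussian $\xi_{12},\xi_{21},\xi_{22}$ gives

$$(1-s^2)^{-1/2}\exp\Big\{\frac{\xi_{11}^2}2\Big(s^2+t\Lambda^2\frac{1-s}{1+s}\Big)\Big\}.$$

Averaging over $\xi_{11}$ then gives $\mathcal C(t)$. The calculation remains valid at $t=1$, with $\delta_1$ a Dirac mass. By (C2), the resulting Gaussian integral over the hyperplane $\xi_{12}=\xi_{21}$ converges.

#### 2.3 The case of $t=1$

We prove

$$\limsup\mathbb EZ^2\le\mathcal C(1),\qquad\mathbb E\sum_{\text{good pairs}}ww'|\xi|^2=O(1).\tag{S10}$$

Nondegenerate critical points persist under perturbation of $W$. By Fatou's lemma, an open set $E$ of pairs therefore contributes at most $\liminf_{t\uparrow1}\mathbb E_{\Pi\otimes\Pi}[K_t;E\cap T_N^2]$ to $\mathbb EZ^2$. The same holds with $|\xi|^2$ inserted. The limit $t\uparrow1$ is always taken at fixed $N$. Since $|\xi|^2\le CN$, exponentially small contributions can be ignored in both parts of (S10).

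**Small overlaps: $|\mathbf q|<q_0$.** Given $\epsilon>0$, take $q_0$ small and $N$ large. By (S9), $\log\tilde K_1$ differs from its limiting quadratic expression by at most $\epsilon(1+|\xi|^2)$. By Lemma A, the density of $\xi$ converges uniformly to the standard Gaussian density, and in this region it is at most $Ce^{-(1-\epsilon)|\xi|^2/2}$.

Apply dominated convergence on the hyperplanes $Y=Y'$ given by (S8). The contribution is asymptotically at most $\mathcal C(1)+O(\epsilon)$, and it stays bounded when $|\xi|^2$ is inserted.

**Intermediate overlaps: $|\mathbf q|>q_0/2$ and $r>r_1/2$.** Here $q_0,r_1>0$ are arbitrary. As $t\uparrow1$, we may restrict to $|Y-Y'|\le1$.

The joint empirical measures of $(\sigma,\sigma')$ then accumulate in the compact set $\mathcal K$ of couplings of $(\mu,\mu)$ with $|\mathbf q|\ge q_0/2$, $r\ge r_1/2$ and $q_{12}=q_{21}$. Second moments converge too, because $\mu$ has unit variance.

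To evaluate $\tilde K_1$, pass to the orthogonal vectors $y_\pm$, with $h_\pm$ the corresponding combinations of $h,h'$. On its support, the density of $(Wy_+,Wy_-)$ is proportional to

$$\exp\Big\{-\frac12\sum_j|h_j|^2+\frac1{4N}\sum_{i,j}(y_i\cdot h_j)^2\Big\}.$$

The terms with $i\ne j$ are $o(N)$. Thus $\tilde K_1=e^{N\Gamma+o(N)}$, where

$$\Gamma=-\frac12\log(1-q^2)-\sum_{j=\pm}\Big[\frac{(\lambda_*+m_j)^2-\Lambda^2}4+\frac{n_j-n}2\Big]$$

is a continuous function of $\mathbf q$ on $\mathcal K$.

Before imposing the spherical constraints, condition on $\lambda,\lambda'$ and on the last $N-25$ pairs of coordinates. By Lemma A and (S8), the vector $(|\sigma|^2,|\sigma'|^2,\sqrt{N(1+q^2)}(Y-Y'))$ has bounded density. The spherical constraints and the factor $\delta_t$ therefore cost only a power of $N$, uniformly in $t$.

Cover $\mathcal K$ by finitely many small balls and apply Sanov's theorem to the remaining coordinates. The exponential rate of the contribution is at most

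$$\sup_{\nu\in\mathcal K}\big[\Gamma(\nu)-\mathrm{KL}(\nu\,|\,\mu\otimes\mu)\big].$$

Symmetrizing $\nu$ preserves $\mathbf q$ and does not increase KL. For symmetric $\nu$, the bracket equals $S_2(\nu,\lambda_*)-2S$. The supremum is strictly negative by (C3), upper semicontinuity and compactness.

**Nearby points: $r<r_1$.** The pairs $\sigma'=\pm\sigma$ contribute at most $2e^{-N(S-\varepsilon/2)}$. For the other pairs, sign symmetry lets us assume $q>0$. At a good point $\|M^{-1}\|\le N^2$, and the third derivatives of $H$ on the sphere are $O(\sqrt N)$. The inverse function theorem therefore gives $r>N^{-4}$.

Fix $(\sigma,\lambda)$ and write $\sigma'=q\sigma+\eta$, with $\eta\perp\sigma$ and $|\eta|^2=r^2N$. Let $P$ be the projection onto $\sigma^\perp$, and put $\zeta=P(h'-qh)$.

The product $K_tp_{\sigma'}(h')$ is the conditional density of $W^t\sigma'$ given $W\sigma=h$. Integration over $\lambda'$ removes $\delta_t$, because $\partial_{\lambda'}Y'\ge1$. At $t=1$, what remains is, up to a bounded factor, the density of $PW\eta$ at $\zeta$. This vector has covariance $r^2(I+\eta\eta^T/|\eta|^2)$ on $\sigma^\perp$. By (S6), the contribution is at most $e^{N(D-S)+o(N)}\sup_{\sigma,\lambda}\mathcal J$, where

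$$\mathcal J=\int\frac{d\eta}{(2\pi r^2)^{(N-1)/2}}\exp\Big\{-\frac{|\zeta-\alpha\eta|^2}{2r^2}-\frac{N\alpha^2}2\Big\},\qquad\alpha=\frac{\eta\cdot\zeta}{2r^2N}.$$

The integral is over those $\eta$ with $N^{-4}<r<r_1$ for which the $\lambda'$ solving $Y=Y'$ lies in its window.

Put $\Delta=f_{\lambda_*}(\sigma+\eta)-f_{\lambda_*}(\sigma)$. Since $f_\lambda$ is Lipschitz,

$$|\zeta-\Delta+cr\sigma|\le C(r+\sqrt{\varepsilon_N})\,r\sqrt N,\qquad c=\frac{\sigma\cdot\Delta}{rN},$$

and $\alpha,c$ are bounded. Split the integral into $O(\log N)$ shells $r_0\le r\le(1+\epsilon)r_0$, and round $(\alpha,c)$ to a finite $\epsilon$-net. For $r_1\le\epsilon$, replacing $(r,\alpha,c)$ by these fixed values costs $e^{C\epsilon N}$.

For each $\alpha$, take $b$ from (S5), replacing it by $\epsilon$ if it vanishes. At a further cost $e^{C\epsilon N}$, insert the factor $e^{b^2(N-|\eta|^2/r_0^2)/2}$. Set $\eta=r_0y$ and thicken $\sigma^\perp$ to a slab of unit width, which costs $e^{O(\sqrt N)}$. After extension to all of $\mathbb R^N$, the integral factorizes into

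$$\int\frac{dy}{\sqrt{2\pi}}\,e^{-[(\Delta_l/r_0-\alpha y-c\sigma_l)^2+b^2y^2]/2}\le|f'_{\lambda_*}(\sigma_l)-\alpha+ib|^{-1}+Cr_0b^{-3}.$$

Here we used $|\Delta_l/r_0-f'_{\lambda_*}(\sigma_l)y|\le Cr_0y^2$, and the fact that the shift $c\sigma_l$ can only decrease the linearized Gaussian integral.

For $r_1$ small enough, (S5) gives $\mathcal J\le e^{N(-D+C\epsilon)}$. The contribution is thus at most $e^{N(-S+C\epsilon)+o(N)}$, which is exponentially small by (C1) when $\epsilon$ is small. This proves (S10).

#### 2.4 The case of $t<1$

We have $|\xi|^2=N^{-1}\sum_{l,l'}A_{ll'}(\sigma)A_{ll'}(\sigma')$, where $A_{ll'}(\sigma)=\sum_ie_i(\sigma_l)e_i(\sigma_{l'})$. Put $Z_{ll'}=\sum_{\rm good}wA_{ll'}$. Cauchy–Schwarz and (S10) give

$$\mathbb E\sum_{\text{good pairs}}ww'|\xi|^2=\frac1N\sum_{l,l'}\mathbb E[Z_{ll'}(W)Z_{ll'}(W^t)]\le\frac1N\sum_{l,l'}\mathbb EZ_{ll'}^2=O(1).$$

Hence pairs with $|\xi|>R$ contribute $O(R^{-2})$ to $\mathbb E[Z(W)Z(W^t)]$.

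For pairs in $T_N^2$ with $|\xi|\le R$, condition on $W\sigma=h$ and $W^t\sigma'=h'$. Both points are then good with probability tending to one, uniformly. For $\sigma$, this follows as in Section 2.1 from three facts:

- The conditional mean of $W$ has bounded norm.
- The compression of $W$ to $\{\sigma,\sigma'\}^\perp$ is unaffected, so the limiting spectral law is unchanged.
- In the decomposition $W=tW^t+\sqrt{1-t^2}\,W''$, the compression of $W''$ to $\sigma^\perp$ is independent of $W^t$ and of the conditioning, so the Wegner estimate applies.

The argument for $\sigma'$ is the same. Now use Lemma A and $K_t\to L_t$, and let $R\to\infty$. This proves (S7) for $t<1$. Since $\mathbb EZ^2\ge\mathbb E[Z(W)Z(W^t)]$, (S10) gives (S7) at $t=1$ as well.

#### 2.5 Proof of Theorem 3

By (S7) and Lemma B,

$$\lim_{\eta\downarrow0}\limsup_N\mathbb P(Z\le\eta)=0.\tag{S11}$$

Consider any property that the planted point has with probability tending to one. The total weight of critical points lacking it tends to zero in mean. Each good point has weight at most $e^{-N(S-\varepsilon/2)}$. So (S11) shows that, with probability tending to one, at least $e^{N(S-\varepsilon)}$ critical points have the property.

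By Pastur's theorem, this applies to having index fraction within $\varepsilon$ of $a(\mu,\lambda_*)$.

For minima, let $G$ be a standard Gaussian vector and $d_l=v'(\sigma_l)$. For $\sigma\in T_N$, the Sudakov–Fernique inequality gives

$$\mathbb E\max_{|y|=1}\Big[y\cdot Wy-\sum_ld_ly_l^2\Big]\le\mathbb E\max_{|y|=1}\Big[\frac{2G\cdot y}{\sqrt N}-\sum_ld_ly_l^2\Big]\le\ell+\frac1N\sum_l\frac1{\ell+d_l}\le\lambda_*+C\varepsilon_N .$$

The maximum has fluctuations $O(N^{-1/2})$, whereas $\lambda>\lambda_*+\sqrt{\varepsilon_N}$. Planting does not affect the compression of $W$ to $\sigma^\perp$. Hence $M$ is positive definite at the planted point with probability tending to one. ∎

### 3. Evaluation of the Supremum

This section proves Proposition 4. Error bounds are uniform in $\theta$ and $\chi$ unless stated otherwise.

#### 3.1 Smoothness of the optimizer

Let $\pi a=\theta-\sin\theta\cos\theta$ with $0\le\theta\le\pi/2$, and write $\omega=\omega_1+i\omega_2\sin\theta$. By Section 1.1, the index constraint is implied by

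$$\langle|\omega+v'|^{-2}\rangle=1,\qquad\Big\langle\frac{\vartheta-\sin\vartheta\cos\vartheta}{\theta-\sin\theta\cos\theta}\Big\rangle=1.\tag{S12}$$

Both integrands, and also $\vartheta/b$, extend smoothly and evenly through $\theta=0$. At $\kappa=0$, the solution is $(\omega_1,\omega_2)=(\cos\theta,1)$. The Jacobian there is $-4\sin^3\theta/(\theta-\sin\theta\cos\theta)$, which is bounded away from zero.

For small $\kappa$ and every $\mu$, (S12) therefore has a unique nearby solution. Put $\lambda_\theta(\mu)=\omega+g$. For $\theta>0$ we have $b>0$, so this is the unique $\lambda$ with $a(\mu,\lambda)=a$. For $\theta=0$, it is the smallest $\lambda$ with $a(\mu,\lambda)=0$. Define

$$\Sigma^{(k)}=\max_{\nu\in\mathcal P_k}S_k(\nu,\lambda_\theta(\mu)).$$

A maximizer exists by compactness and upper semicontinuity.

The right side of (S4), with $\omega=\lambda-g$, is stationary in $g$. Hence, when $\mu$ varies at fixed index,

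$$\delta\lambda=\int(\vartheta/b)\,\delta\mu,\qquad\delta D=\int\log|\omega+v'|\,\delta\mu+\hat g\,\delta\lambda .$$

At $\theta=0$ these formulas hold with $\vartheta/b=(\ell+v')^{-1}$. The first variation of $S_k-\mathrm{Ent}$ is thus

$$\psi=\sum_j\Big[-\frac{v_j^2}2+\frac{m_j-\lambda}2\,y_jv_j+\overline{\log|\omega+v'|}+\Big(\hat g-\frac{\lambda+m_j}2\Big)\overline{\vartheta/b}\Big].$$

By concavity of entropy along mixtures, a maximizer also maximizes $\mathrm{Ent}(\nu)+\langle\psi\rangle$ with its own $\psi$ held fixed. Up to a constant, $\psi=O(\kappa)(1+|y|^2)$. There are therefore $\beta_j=1+O(\kappa)$ for which

$$\nu(dy)\propto e^{\psi(y)-\sum_j\beta_jy_j^2/2}\,dy\tag{S13}$$

has $\langle y_j^2\rangle=1$. By the Gibbs variational principle, the maximizer equals (S13).

Its parameters $(\omega_1,\omega_2,\beta_j,m_j,\hat g)$ solve a finite system, consisting of (S12), the variance constraints and the definitions of $m_j,\hat g$. They lie within $O(\kappa)$ of the solution at $\kappa=0$, where the Jacobian is block triangular and invertible. The system is smooth up to $\chi=0$, because

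$$v_-=y_-\int_0^1v'\big(y_+\cos\chi+(2\tau-1)y_-\sin\chi\big)\,d\tau .$$

By symmetry, it is also smooth up to $\chi=\pi/2$.

The implicit function theorem now shows that the maximizer is unique. It also shows that $\Sigma^{(k)}$ is smooth in $(\kappa,\theta,\chi)$ on $[-\kappa_0,\kappa_0]\times[-\frac\pi2,\frac\pi2]\times[0,\frac\pi2]$. By symmetry, $\Sigma^{(k)}$ is even in $\theta$ and in $q$.

At $q=0$, the product of two one-replica maximizers solves the system. It is therefore the unique maximizer, and $\Sigma^{(2)}=2\Sigma^{(1)}$ there.

#### 3.2 Gaussian identities

Let $\gamma$ be the standard Gaussian law of $y$. For the expansions, subtract $\langle v'\rangle_\gamma\,x$ from $v$ and add $\langle v'\rangle_\gamma$ to $\lambda$ and $\omega$. Since the maximizers have unit variances, this preserves $S_k$, $n_j$, $\lambda+m_j$ and the form (S13). The Hermite expansion of $v$ then gives

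$$B(q):=\langle v(x)v(x')\rangle_\gamma=\sum_{d=3,5,\dots}B_dq^d,\qquad B_d\ge0,\quad B_d\propto\kappa^2 .$$

Put $V=B'(1)=\langle v'^2\rangle_\gamma$ and

$$\delta=V-B(1)=\sum_d(d-1)B_d=2\kappa^2\Theta>0,\qquad n_j^0=\langle v_j^2\rangle_\gamma,\qquad p_j=\frac{V-n_j^0}2 .$$

For $k=1$, $p=\delta/2$. For $k=2$, $n^0_\pm=(B(1)\pm B(q))/(1\pm q)$.

Let $J_j=\overline{v'}-y_jv_j$. Gaussian integration by parts shows that $J_j$ is orthogonal to $1$ and to each $y_i^2$. It also gives $\langle(\operatorname{div}A-y\cdot A)^2\rangle_\gamma=\langle|A|^2+\operatorname{tr}(\nabla A)^2\rangle_\gamma$ for a vector field $A$. Taking $A_j=\alpha_jv_j$ yields

$$\Big\langle\Big(\sum_j\alpha_jJ_j\Big)^2\Big\rangle_\gamma=\sum_j\alpha_j^2(V+n_j^0)-\frac12\big(V-B'(q)\big)(\alpha_+-\alpha_-)^2 .\tag{S14}$$

Here and below, the last term is absent for $k=1$. Errors in log-densities below are bounded by the stated power of $\kappa$ times a quadratic function, so they can be integrated against the Gaussian.

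#### 3.3 The case of $\theta>0$

Fix $\theta>0$. By (S13), the maximizer has log-density $\cos\theta\sum_jJ_j+O(\kappa^2)$ with respect to $\gamma$. Expanding (S4) about the semicircle gives

$$D=-\tfrac12+\tfrac14(\lambda+\langle v'\rangle)^2-\tfrac12V\cos2\theta+O(\kappa^3).$$

Also, $\lambda+m_j=\lambda+\langle v'\rangle-\langle J_j\rangle$. The $j$th bracket in (S3) is therefore

$$\cos\theta\,\langle J_j\rangle-\tfrac12n_j^0-\tfrac12V\cos2\theta+O(\kappa^3).$$

By (S14), $\mathrm{Ent}(\nu)+\cos\theta\sum_j\langle J_j\rangle=\frac12\cos^2\theta\sum_j(V+n_j^0)+O(\kappa^3)$. Summing gives

$$\Sigma^{(k)}=\sin^2\theta\sum_jp_j+O(\kappa^3).\tag{S15}$$

Smoothness makes this expansion uniform in $\theta$.

#### 3.4 The case of $\theta=0$

Now $\omega=\ell$ and $g$ are real. Change variables to $z=\ell x+v(x)$, and write the inverse as $x=X(z)=z-\tilde v(z)$. The modes of $z$ are $z_j=\ell y_j+v_j$. Put

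$$c_j=\langle z_j^2\rangle,\qquad R_j=\langle y_jz_j\rangle,\qquad P_j=\frac{R_j-g}2,\qquad\iota_j=g-\frac{R_j}{c_j}.$$

The following relations are exact:

$$\lambda+m_j=g+R_j,\qquad c_j=R_j^2+n_j,\qquad g=\langle X'\rangle,\qquad\langle X'^2\rangle=1 .\tag{S16}$$

Let $\nu_z$ be the law of $(z_j)$, and let $\gamma_c$ be the centered Gaussian with covariance $\operatorname{diag}(c_j)$. The Jacobian of the change of variables absorbs the logarithm in (S4). Thus (S3) becomes

$$\Sigma^{(k)}=-\mathrm{KL}(\nu_z|\gamma_c)+\sum_j\Big[P_j^2-\frac{c_j-1-\log c_j}2\Big].\tag{S17}$$

By (S13), there are $d_j=O(\kappa)$ such that $\nu_z$ has density proportional to

$$\exp\sum_j\Big[-\big(\tfrac12-P_j-d_j\big)z_j^2+P_j\big(\overline{\tilde v'}-z_j\tilde v_j\big)+d_j\big(\tilde v_j^2-2z_j\tilde v_j\big)\Big].\tag{S18}$$

We estimate the parameters in three steps.

*Step 1.* The maximizer is an $O(\kappa)$ perturbation of $\gamma$, so $\langle v'\rangle$ and $m_j$ are $O(\kappa^2)$. Then (S12) gives $\ell=1+O(\kappa^2)$. Hence $g,R_j,c_j=1+O(\kappa^2)$, and $\tilde v'=v'+O(\kappa^2)$. Computing $c_j$ from (S18) gives $d_j=O(\kappa^2)$. The non-Gaussian terms in (S18) are therefore $O(\kappa^3)$, and $c_j=1+2(P_j+d_j)+O(\kappa^3)$.

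*Step 2.* We have $\iota_j=-\langle\overline{\tilde v'}-z_j\tilde v_j/c_j\rangle$. The integrand is $O(\kappa)$ and has mean zero under $\gamma_c$, so $\iota_j=O(\kappa^4)$. By (S16), $g=1-V/2+O(\kappa^3)$. Solving $R_j=(R_j^2+n_j)(g-\iota_j)$ gives, up to $O(\kappa^3)$,

$$R_j=1+p_j-n_j^0/2,\qquad c_j=1+2p_j,\qquad P_j=p_j .\tag{S19}$$

Comparison with Step 1 shows that $d_j=O(\kappa^3)$.

*Step 3.* Put $J=\sum_jp_jJ_j$. The log-density of $\nu_z$ with respect to $\gamma_c$ is now $J(z)+O(\kappa^4)$. Consequently,

$$\mathrm{KL}(\nu_z|\gamma_c)=\tfrac12\langle J^2\rangle_\gamma+O(\kappa^7),\qquad\iota_j=-\langle J_jJ\rangle_\gamma+O(\kappa^5).\tag{S20}$$

To evaluate (S17), write $c_j=e^{2\tau_j}$, so that $\tau_j=p_j+O(\kappa^3)$. By (S16), $P_j=\sinh\tau_j\sqrt{1-n_j/c_j}-\iota_j/2$. The $j$th bracket in (S17) thus equals

$$\tau_j-\tfrac12\sinh2\tau_j-n_j\tau_j^2-\tau_j\iota_j+O(\kappa^8)=-\tfrac23p_j^3-n_j^0p_j^2-p_j\iota_j+O(\kappa^7).$$

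Using (S20) and (S14), we obtain

$$\Sigma^{(k)}\big|_{\theta=0}=\frac13\sum_jp_j^3-\frac14\big(V-B'(q)\big)(p_+-p_-)^2+O(\kappa^7).\tag{S21}$$

#### 3.5 Proof of Proposition 4

**The expansion and (C1).** Since $\Sigma^{(k)}$ is smooth and even in $\theta$, it equals its value at $\theta=0$ plus $\theta^2$ times a smooth function. Therefore (S15) and (S21) give

$$\Sigma^{(1)}=\kappa^2\Theta\sin^2\theta+\tfrac13\kappa^6\Theta^3+O(|\kappa|^3\theta^2+|\kappa|^7)>0 .$$

Symmetrizing $\mu$ preserves $m,n,D,a$ and does not decrease the entropy. Hence $\Sigma_a=\Sigma^{(1)}$ for $a>0$.

For $a=0$, the supremum in (2) is attained, and we must exclude a maximizer with $\lambda>\lambda_0(\mu)$. At such a point $\partial_\lambda S=0$, that is, $\ell+m=g$. With $z=\ell x+v(x)$, we then have

$$n=\langle z^2\rangle-g^2+\ell^2(1-\langle x^2\rangle)\ge\langle z^2\rangle-g^2 .$$

Substitution in (2) gives $S\le-\mathrm{KL}(\mathrm{law}(z)\,|\,\gamma)\le0$, which contradicts $\Sigma^{(1)}>0$. Thus $\Sigma_0=\Sigma^{(1)}$ too. At its maximizer, $\lambda=\ell+\langle(\ell+v')^{-1}\rangle$ with $\ell=1+O(\kappa)$, as Theorem 3 requires for minima. This proves continuity, (4) and (C1). The density (S13) has the required form.

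**Condition (C2).** At the one-replica maximizer, $\mathcal G=2-n-\lambda-m$ is smooth and even in $\theta$. It equals $2-2\cos\theta$ at $\kappa=0$. At $\theta=0$, (S16) gives

$$\mathcal G=2-c+R^2-R-R/c-\iota=(R-1)^2+(R-1)(c-1)-(c-1)^2-\iota+O(\kappa^6).$$

By (S20), $-\iota=2p(p+n^0)+O(\kappa^5)$. Inserting (S19) and using evenness in $\theta$, we find

$$\mathcal G=\big(1+O(\kappa)\big)\big[2-2\cos\theta+p^2+(n^0)^2/4\big]>0 .$$

Since also $\lambda+m\ge-C|\kappa|$, (C2) follows.

**Condition (C3).** The case $q=0$ follows from uniqueness of the maximizer. By symmetry, it remains to treat $0<q<1$. Put

$$e=p_+-p_-=\frac{qB(1)-B(q)}{1-q^2}=\sum_dB_d\,q\,(1+q^2+\dots+q^{d-3}),\qquad A=qe .$$

Then $p_++p_-=\delta-A$ and $qB(1)\le e\le q\delta/2$. Hence $q^2B(1)\le A\le\delta/2$ and $e^2\le A\delta/2$.

By (S15), the second-order term of $\Sigma^{(2)}-2\Sigma^{(1)}$ is $-A\sin^2\theta$. Since $V\ge B'(q)$, (S21) shows that its sixth-order term at $\theta=0$ is at most

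$$\frac{(\delta-A)\big[(\delta-A)^2+3e^2\big]-\delta^3}{12}\le\frac{(\delta-A)\delta^2-\delta^3}{12}=-\frac{A\delta^2}{12}.$$

After the exact second- and sixth-order terms are subtracted, Taylor's theorem leaves a remainder $\kappa^3\theta^2F_1+\kappa^7F_2$ with $F_1,F_2$ smooth. Both functions are even in $q$ and vanish at $q=0$, so both are $O(q^2)$. Therefore

$$\Sigma^{(2)}-2\Sigma^{(1)}\le-q^2\Big[B(1)\Big(\sin^2\theta+\frac{\delta^2}{12}\Big)-C\big(|\kappa|^3\theta^2+|\kappa|^7\big)\Big].$$

Both $B(1)$ and $\delta$ are positive multiples of $\kappa^2$. For small $\kappa$, the right side is thus negative for all $\theta$ and all $q\ne0$. Every symmetric coupling of the maximizer has $S_2\le\Sigma^{(2)}$, so (C3) holds. ∎

## Appendix A. Density of the Overlaps

Let $T(x,x')=\big(x^2-1,\;x'^2-1,\;(e_i(x)e_j(x'))_{i,j}\big)\in\mathbb R^6$.

**Lemma A.** *The sum of 25 independent copies of $T$ under $\mu_0\otimes\mu_0$ has a bounded continuous density. Under $\Pi\otimes\Pi$, the vector $\xi$ has a continuous density that converges uniformly to the standard Gaussian density. For small $|\mathbf q|$, this density is at most $C\exp\{-(1-C|\mathbf q|)|\xi|^2/2\}$.*

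*Proof.* On the support of $\mu_0$, the matrix $(e_i^{(l)})_{i,l=1,2}$ is invertible, because $v''\ne0$. Suppose that all derivatives of $\zeta\cdot T$ of orders 1 to 4 vanish at some point of the support of $\mu_0\otimes\mu_0$. The mixed derivatives force the last four components of $\zeta$ to vanish. The second derivatives then force $\zeta=0$.

Thus $T$ is of finite type at most 4. The van der Corput estimate for such maps [15] bounds the characteristic function of $T$ by $C(1+|\zeta|)^{-1/4}$. Its 25th power is integrable on $\mathbb R^6$, which proves the first claim.

Since $\mu\ge c\mu_0$, the characteristic function under $\mu\otimes\mu$ has modulus at most $e^{-c'\min(|\zeta|^2,1)}$. Fourier inversion therefore gives a uniform local central limit theorem for $\sum_lT(\sigma_l,\sigma'_l)$ before conditioning, and likewise for $|\sigma|^2$. The last four components of $T$ have identity covariance and, by parity, are uncorrelated with the first two. Conditioning gives the second claim.

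Both Fourier bounds are uniform under small exponential tilts, so the tilted sums have densities at most $CN^{-3}$. Tilt the last four components by $\mathbf q$. Their log-moment generating function at $\mathbf q$ is $|\mathbf q|^2/2+O(|\mathbf q|^3)$. Undoing the tilt, conditioning and rescaling gives the last claim. ∎

The same bounds show that spherical conditioning multiplies the probability of an event in the last $N-25$ coordinates by at most $C\sqrt N$. Together with Sanov's theorem, this justifies the choice of $\varepsilon_N$ in Section 2.1.

## Appendix B. Positivity of the Weighted Count

**Lemma B.** *Let $Z_N$ be functions of standard Gaussian vectors $X$ of arbitrary dimensions, with $\mathbb EZ_N\to1$. Let $X^t$ be a $t$-correlated copy of $X$. Suppose that $\mathbb E[Z_N(X)Z_N(X^t)]\to\mathcal C(t)$ for all $t\in[0,1]$, where $\mathcal C$ is analytic near $[0,1]$. Then*
$$\lim_{\eta\downarrow0}\limsup_N\mathbb P(|Z_N|\le\eta)=0 .$$

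*Proof.* Let $Z_{N,d}$ be the Hermite component of degree $d$. The correlation equals $\sum_d\|Z_{N,d}\|_2^2\,t^d$. By Vitali's theorem, its coefficients converge to the Taylor coefficients of $\mathcal C$, which are therefore nonnegative. By Pringsheim's theorem, the radius of convergence of $\mathcal C$ exceeds one.

Using also the convergence at $t=1$, choose $\beta>0$ and a slowly growing $d_N$ such that

$$F_N=\sum_{d\le d_N}Z_{N,d}\quad\text{satisfies}\quad\|Z_N-F_N\|_2\to0,\qquad\|Z_{N,d}\|_2\le Ce^{-2\beta d}\quad(d\le d_N).$$

We use the Gaussian rotation of Maurey and Pisier [16]. For an independent copy $X'$, let $\varphi(\alpha)=F_N(X\cos\alpha+X'\sin\alpha)$. The term of degree $d$ is a trigonometric polynomial of degree at most $d$. By Parseval's identity,

$$\mathbb E\sup_{|\operatorname{Im}\alpha|<\beta}|\varphi|\le\sum_{d\le d_N}\sqrt{2d+1}\,e^{\beta d}\|Z_{N,d}\|_2\le C' .$$

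Let $\mathcal A$ be the fraction of $[0,2\pi]$ on which $|\varphi|\le\eta$. Suppose that $|\varphi|\le K$ on the strip and $|\varphi(\pi/2)|\ge\frac12$. Then $\mathcal A\le\delta_K(\eta)$, where $\delta_K(\eta)\to0$ as $\eta\downarrow0$. Otherwise, Montel's theorem would produce a nonzero analytic function vanishing on a real set of positive measure.

The process $\varphi$ is stationary, so $\mathbb P(|\varphi(0)|\le\eta,\ \mathcal A\le\delta)=\mathbb E[\mathcal A;\mathcal A\le\delta]\le\delta$ for every $\delta$. Since $\varphi(0)$ and $\varphi(\pi/2)$ are independent,

$$\mathbb P(|F_N|\le\eta)\;\mathbb P(|F_N|\ge\tfrac12)\le C'/K+\delta_K(\eta).$$

The second factor is bounded below, because $\mathbb EF_N\to1$ and $\mathbb EF_N^2=O(1)$. Let $N\to\infty$, then $\eta\downarrow0$, then $K\to\infty$. The conclusion passes to $Z_N$ because $\|Z_N-F_N\|_2\to0$. ∎
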